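\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Kd}{\mathcal K_\delta}

\title{A short proof of the Kakeya conjecture over $\F_q(\!(t)\!)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salvatore proved, using Lubin--Tate theory, that Kakeya sets in $\F_q(\!(t)\!)^n$ have Hausdorff dimension $n$. We give a short self-contained proof with no field extensions and no torsion points. It consists of the substitution $\sum a_jt^j\mapsto\sum a_jt^{q^j}$ and one elementary inequality, used twice. The same proof works over $\Q_p$. In a separate section we refine the argument to obtain the Kakeya maximal inequality over $\F_q[\![t]\!]$ with the optimal power of the logarithm.
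\end{abstract}

\section{Introduction}

Let $K=\F_q(\!(t)\!)$ and $A=\F_q[\![t]\!]$. Let $v$ be the $t$-adic valuation, with $v(0)=\infty$, and put $|a|=q^{-v(a)}$. We give $K^n$ the maximum norm. Integrals over $A$ and $A^n$ are taken with respect to the Haar probability measure $\mu$. A bar denotes reduction of coefficients modulo $t$.

For $0<c\le1$, a set $E\subseteq K^n$ is a \emph{$c$-Kakeya set} if for every $w\in A^n$ there are $b\in K^n$ and $J\subseteq A$ with $\mu(J)\ge c$ and $b+Jw\subseteq E$. Salvatore also requires $E$ to be compact, which we do not need. His main theorem is the following.

\begin{theorem}[Salvatore \cite{S}]\label{main}
Every $c$-Kakeya set in $K^n$ has Hausdorff dimension $n$.
\end{theorem}

\paragraph{Previous work.}
After Dvir's solution of the finite field Kakeya problem \cite{Dv}, Ellenberg, Oberlin and Tao \cite{EOT} proposed the problem over $\F_q[\![t]\!]$ and $\Z_p$. Dummit and Hablicsek \cite{DH} constructed Kakeya sets of measure zero over $\F_q[\![t]\!]$ and settled the Minkowski version for $n=2$. Arsovski \cite{A} proved the conjecture over $\Q_p$ by a polynomial method in cyclotomic extensions. Dhar \cite{D1,D2} gave a more elementary treatment, still based on roots of unity, with better bounds and with maximal estimates over $\Z/N\Z$.

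In positive characteristic, the only earlier proof I know is Salvatore's adaptation of Arsovski's. It has three parts.
\begin{enumerate}
\item For each $k$, the ring $A/t^kA$ is identified with the torsion module of a Lubin--Tate action, inside a totally ramified extension of $K$.
\item A ``discrete valuation Schwartz--Zippel lemma'' is proved by extracting a separated set, applying Lagrange interpolation and summing by parts.
\item Two pigeonhole arguments pass from a single scale to Hausdorff dimension.
\end{enumerate}

\paragraph{What is new.}
Section~\ref{proof} is a complete proof of Theorem~\ref{main} in which the first part disappears. Torsion points serve to make an auxiliary polynomial vanish \emph{exactly} at many points of each line. We observe that \emph{approximate} vanishing is enough, and that the inequality needed to exploit it is the same one that replaces the second part. That inequality (Lemma~\ref{key}) is proved by dividing off one linear factor at a time. Since it bounds an average, the third part becomes a sum over scales. The proof stays inside $A$ and uses one explicit substitution for all scales.

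Two ideas are retained from the earlier proofs. Choosing a polynomial over a valuation ring, and reducing it so as to forget the base point of each line, is due to Arsovski. Truncations of the series $[a](X)$ below occur in \cite{S}, as reductions of Lubin--Tate polynomials.

Salvatore also proves a covering bound and a maximal inequality. Section~\ref{sharp}, which is not needed for Theorem~\ref{main}, recovers the first and sharpens the second. Let $S=\{w\in A^n:|w|=1\}$, with normalized Haar measure $\sigma$. For $\delta=q^{-k}$ and $w\in S$ put
\[
\Kd\phi(w)=\sup_{b\in A^n}\ \delta^{1-n}\int_{b+Aw+t^kA^n}|\phi| .
\]

\begin{theorem}\label{max}
For $n\ge2$ and $k\ge1$, the norm of $\Kd:L^n(A^n)\to L^n(S,\sigma)$ lies between $\frac12(k+1)^{1-1/n}$ and $4n(k+1)^{1-1/n}$.
\end{theorem}

Thus the $n$th power of the norm has order exactly $k^{n-1}$. The bound in \cite{S} is $O_{n,q}(k^{n+2})$, and Dhar's analogous estimate over $\Z/p^k\Z$ \cite{D2} has exponent $n$.

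\section{Proof of Theorem \ref{main}}\label{proof}

For $a=\sum_j a_jt^j\in A$, with $a_j\in\F_q$, put
\[
[a](X)=\sum_{j\ge0}a_jX^{q^j}\in\F_q[\![X]\!],\qquad \hat a=[a](t)\in tA .
\]
We apply this notation to vectors coordinatewise. Since $x\mapsto x^q$ is $\F_q$-linear, we have $[w](\hat a)=\sum_{i,j}w_ia_jt^{q^{i+j}}=\widehat{aw}$. Hence, for $a,b,w\in A$,
\begin{equation}\label{rules}
\widehat{b+aw}=\hat b+[w](\hat a),\qquad v(\hat a-\hat b)=q^{v(a-b)} .
\end{equation}

Fix $k\ge0$, and put $N=q^k$ and $V(x)=\min(v(x),N)$. For $x,y\in A$ we have $V(xy)\le V(x)+V(y)$ and $V(x-y)\ge\min(V(x),V(y))$. By \eqref{rules}, for every $b\in A$,
\begin{equation}\label{linear}
\int_A V(\hat a-\hat b)\,da=\sum_{j=0}^{k-1}(q^{-j}-q^{-j-1})\,q^j+q^{-k}q^k\le k+1 .
\end{equation}

\begin{lemma}\label{key}
Let $h=\sum_i h_iX^i\in A[\![X]\!]$ and $d\ge0$. If $h_i\in h_dA$ for all $i>d$, then
\[
\int_A V(h(\hat a))\,da\le V(h_d)+(k+1)d .
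\]
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $h(\hat a)$ is $h_0$ times a unit, because $t\mid\hat a$. If $d\ge1$, choose $b\in A$ maximizing $V(h(\hat b))$ and write
\[
h(X)-h(\hat b)=(X-\hat b)f(X),\qquad f_i=h_{i+1}+h_{i+2}\hat b+h_{i+3}\hat b^2+\cdots .
\]
Then $f_{d-1}$ is $h_d$ times a unit, and all later $f_i$ lie in $h_dA$. So the induction hypothesis applies to $f$ and $d-1$. By the choice of $b$, for every $a\in A$,
\[
V(h(\hat a))\le V\bigl(h(\hat a)-h(\hat b)\bigr)\le V(\hat a-\hat b)+V(f(\hat a)).
\]
Integrate and use \eqref{linear}.
\end{proof}

The hypothesis of the lemma holds when $h$ is a polynomial of degree at most $d$, and also when $h_d$ is a unit. We use each case once.

\begin{corollary}\label{SZ}
If $0\ne P\in A[z_1,\dots,z_n]$ has lexicographically leading term $u\,z_1^{d_1}\cdots z_n^{d_n}$, then
\[
\int_{A^n}V(P(\hat w))\,dw\le V(u)+(k+1)(d_1+\dots+d_n).
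\]
\end{corollary}

\begin{proof}
Let $P_1(z_2,\dots,z_n)$ be the coefficient of $z_1^{d_1}$ in $P$. By Lemma~\ref{key}, the integral over $w_1$ is at most $V(P_1(\hat w_2,\dots,\hat w_n))+(k+1)d_1$. Repeat with $P_1$.
\end{proof}

\begin{proposition}\label{scale}
Let $U\subseteq A^n$ be a union of $M$ closed balls of radius $q^{-k}$, and let $U^*(w)=\max_{b\in A^n}\mu\{a\in A:b+aw\in U\}$. Then
\[
\int_{A^n}U^*(w)\,dw\le n(k+1)^2q^{-k}M^{1/n}.
\]
\end{proposition}

\begin{proof}
Note that $U^*(w)$ depends only on $w$ modulo $t^k$. Choose a point $x$ in each ball. There are more than $M$ monomials in $z_1,\dots,z_n$ with every exponent at most $M^{1/n}$. So some nonzero $g\in K[z_1,\dots,z_n]$ of degree at most $nM^{1/n}$ vanishes at all $M$ points $\hat x$. Scale $g$ so that its coefficients lie in $A$ and $\bar g\ne0$. If $y\equiv x\pmod{t^k}$, then $\hat y\equiv\hat x\pmod{t^N}$ by \eqref{rules}. Therefore
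\[
V(g(\hat y))=N\qquad\text{for all }y\in U.
\]

Given $w$, take $b$ attaining $U^*(w)$ and put
\[
h(X)=g\bigl(\hat b+[w](X)\bigr)\in A[\![X]\!].
\]
By \eqref{rules}, $V(h(\hat a))=N$ whenever $b+aw\in U$. Modulo $t$ the base point disappears: $\bar h(X)=\bar g([w](X))$. Renaming $X$ as $t$ shows that $\bar h$ vanishes at $X=0$ to order exactly $d=v(\bar g(\hat w))$. If $d$ is finite, then $h_d$ is a unit, and Lemma~\ref{key} gives
\[
N\,U^*(w)\le\int_AV(h(\hat a))\,da\le(k+1)d .
\]
Since also $N\,U^*(w)\le N$, in all cases $N\,U^*(w)\le(k+1)V(\bar g(\hat w))$. The nonzero coefficients of $\bar g$ lie in $\F_q^\times$, so Corollary~\ref{SZ} gives
\[
N\int_{A^n}U^*(w)\,dw\le(k+1)^2\deg\bar g\le(k+1)^2\,nM^{1/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<s<n$. Consider a cover of $E$ by closed balls of radius at most $1$, with $M_k$ balls of radius $q^{-k}$, and put $H=\sum_{k\ge0}M_kq^{-ks}$. It suffices to bound $H$ below by a positive constant independent of the cover, and we may assume $H<\infty$.

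Each of these balls, and each segment $b+Aw$, lies in a single coset of $A^n$. Translating every coset onto $A^n$, we may assume that they all lie in $A^n$. Let $U_k$ be the union of the balls of radius $q^{-k}$. The Kakeya property gives $c\le\sum_kU_k^*(w)$ for every $w\in A^n$. Integrating, and using Proposition~\ref{scale} with $M_k\le Hq^{ks}$, we get
\[
c\le nH^{1/n}\sum_{k\ge0}(k+1)^2q^{-k(1-s/n)} .
\]
The series converges, so $H$ is bounded below. Hence $\dim_HE\ge s$ for all $s<n$. Finally, $\dim_HE\le\dim_HK^n=n$.
\end{proof}

\begin{remark}[The $p$-adic case]
The same argument proves Arsovski's theorem without roots of unity. Let the points, directions and parameters have coordinates in $\Z_p$, and let $g$ and $h$ have coefficients in $\F_p[\![t]\!]$. For $a\in\Z_p$ put $[a](X)=(1+X)^a-1\in\F_p[\![X]\!]$ and $\hat a=[a](t)$. Then \eqref{rules} becomes
\[
\widehat{b+aw}=\hat b+(1+\hat b)[w](\hat a),\qquad v(\hat a-\hat b)=p^{v_p(a-b)} .
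\]
Insert the factor $1+\hat b_i$ in the $i$th coordinate in the definition of $h$. It is $1$ modulo $t$, so nothing else changes.
\end{remark}

\section{Supplement: the sharp maximal inequality}\label{sharp}

Each of the two uses of Lemma~\ref{key} costs a factor $k+1$. This is irrelevant for dimension, but for sharp bounds we replace one use by exact vanishing. For that purpose we do use a torsion point of Carlitz (Lubin--Tate) type, as in \cite{S}. We find it inside $A$, by perturbing the Frobenius map. We also use the method of multiplicities \cite{DKSS}, as in \cite{D1,D2}.

Let $n\ge2$, $k\ge1$, $N=q^k$, $R=A/t^kA$ and $z=(z_1,\dots,z_n)$. For $m:R^n\to\Z_{\ge0}$ and $w\in A^n$ put
\[
m^*(w)=\max_{b\in R^n}\sum_{a\in R}m(b+aw).
\]

\begin{lemma}\label{exact}
The subspace
\[
Z=\{P\in\F_q[z]:\ v(P(\hat w))\ge m^*(w)\text{ for all }w\in A^n\}
\]
has codimension at most $M=\sum_{x\in R^n}m(x)^n$ in $\F_q[z]$.
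\end{lemma}

\begin{proof}
For $s\in A$ let $f_s(X)=X^q-sX$, and let $f_s^{\circ j}$ be its $j$th iterate. The map $s\mapsto\bigl(f_s^{\circ(k-1)}(t)\bigr)^{q-1}$ is a polynomial in $s$ with coefficients in $tA$. So it is a contraction of $A$, and it has a fixed point $s\in tA$. Put $f=f_s$ and $e=f^{\circ(k-1)}(t)$. Then $f^{\circ k}(t)=e(e^{q-1}-s)=0$. Also $e\ne0$, since otherwise $s=0$, which gives $e=t^{q^{k-1}}$.

Fix $L\ge k$ with $q^L\ge\max m^*$, and for $a\in A$ put
\[
\langle a\rangle(X)=\sum_{j<L}a_jf^{\circ j}(X)\in A[X],\qquad \tilde a=\langle a\rangle(t)\in tA.
\]
Then $\langle a\rangle\equiv[a]$ modulo $(t,X^{q^L})$. Since $f$ is $\F_q$-linear and $f^{\circ k}(t)=0$, the element $\tilde a$ depends only on the class of $a$ in $R$, and
\[
\widetilde{b+aw}=\tilde b+\langle w\rangle(\tilde a).
\]
The kernel of $a\mapsto\tilde a$ is thus an ideal of $R$. It does not contain $t^{k-1}$, because $e\ne0$. So this map is injective on $R$.

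Let $P_0,\dots,P_M\in\F_q[z]$. We must find a nontrivial $\F_q$-linear combination of them in $Z$. Vanishing to order at least $m(x)$ at a point imposes at most $m(x)^n$ linear conditions on Taylor coefficients. So there are $c_j\in A$, not all divisible by $t$, such that $g=\sum c_jP_j$ vanishes to order at least $m(x)$ at $\tilde x$ for every $x\in R^n$. For any $b$ and $w$, the polynomial $g(\tilde b+\langle w\rangle(X))$ is then divisible in $A[X]$ by the monic polynomial
\[
\prod_{a\in R}(X-\tilde a)^{m(b+aw)}.
\]
Take $b$ attaining $m^*(w)$ and reduce modulo $t$. As $m^*(w)\le q^L$, we find that $X^{m^*(w)}$ divides $\bar g([w](X))$. Hence $\bar g=\sum\bar c_jP_j\in Z$.
\end{proof}

\paragraph{The covering bound.}
Suppose that $E\subseteq A^n$ contains a set $b_w+J_ww$ with $\mu(J_w)\ge\varepsilon>0$ for each $w$ in a subset of $A^n$ of measure at least $\nu>0$. Let $m$ be the indicator function of the image of $E$ in $R^n$. Then $M$ is the number of balls of radius $q^{-k}$ needed to cover $E$. If $M<\binom{D+n}{n}$, then $Z$ contains a nonzero polynomial of degree at most $D$, and Corollary~\ref{SZ} gives $\nu\varepsilon N\le(k+1)D$. Therefore
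\[
M\ge\binom{D+n}{n}\qquad\text{for every integer }0\le D<\frac{\nu\varepsilon q^k}{k+1}.
\]
Salvatore's covering theorem is the case $D=\lfloor\nu\varepsilon q^{k-1}/(kn)\rfloor$.

\begin{proof}[Proof of Theorem \ref{max}]
\emph{Step 1: discretization.}
Let $\|\phi\|_{L^n}=1$. For $x\in R^n$, let $m(x)$ be the mean of $|\phi|$ on the corresponding ball, rounded up to an integer. Jensen's inequality and the triangle inequality in $\ell^n$ give $\sum_xm(x)^n\le(2N)^n$. In particular $m^*\le2N^2\le Q$, where $Q=q^{2k+1}$. Also $\Kd\phi\le m^*/N$ on $S$. With $\kappa=2k+2$, the upper bound will therefore follow from
\begin{equation}\label{goal}
\int_S(m^*)^n\,d\sigma\le n^n\kappa^{n-1}\sum_xm(x)^n .
\end{equation}

\emph{Step 2: a dimension count.}
For $w\in S$ and $0\le i<Q$, let $\lambda_{w,i}$ be the linear functional on $\F_q[z]$ sending $P$ to the coefficient of $t^i$ in $P(\hat w)$. For $0\le\ell\le Q$, let $W_\ell$ be the span of all $\lambda_{w,i}$ with $w\in S$ and $i<\ell$, and put $r(\ell)=\dim W_\ell$. This is finite, since these functionals kill all monomials of degree at least $\ell$. We claim that
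\begin{equation}\label{rank}
r(\ell)\ge n^{-n}\kappa^{1-n}\ell^n .
\end{equation}
For $\ell\ge1$, consider the polynomials of degree less than $\ell/n$ in $z_1$ and less than $\ell/(n\kappa)$ in each other variable. They form a space of dimension at least $n^{-n}\kappa^{1-n}\ell^n$. Let $P\ne0$ be one of them. Then $P(t,z_2,\dots,z_n)\in A[z_2,\dots,z_n]$ is nonzero, and its leading coefficient has valuation less than $\ell/n$. Corollary~\ref{SZ}, with $2k+1$ in place of $k$, gives
\[
\int_{A^{n-1}}\min\bigl(v(P(t,\hat w_2,\dots,\hat w_n)),Q\bigr)\,dw_2\cdots dw_n<\frac\ell n+\kappa(n-1)\frac{\ell}{n\kappa}=\ell .
\]
Since $\hat1=t$ and $\ell\le Q$, some $w=(1,w_2,\dots,w_n)\in S$ has $v(P(\hat w))<\ell$. So $W_\ell$ annihilates no nonzero polynomial of this space, which proves \eqref{rank}.

\emph{Step 3: averaging over $\mathrm{GL}_n(A)$.}
This step follows an idea of Dhar \cite{D2}. By extending bases successively, choose a finite set $B$ of pairs $(w,i)$ with $w\in S$ and $i<Q$ such that, for every $\ell\le Q$, the $\lambda_{w,i}$ with $(w,i)\in B$ and $i<\ell$ form a basis of $W_\ell$.

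Let $\gamma\in\mathrm{GL}_n(A)$. Given $P\in\F_q[z]$, substitute $\sum_l[\gamma_{jl}](z_l)$ for each $z_j$ and discard the terms of degree at least $Q$. Call the result $P^\gamma$. By \eqref{rules}, $\lambda_{\gamma w,i}(P)=\lambda_{w,i}(P^\gamma)$ for all $w\in S$ and $i<Q$. So every linear relation among the $\lambda_{w,i}$ also holds among the $\lambda_{\gamma w,i}$, and the converse follows by using $\gamma^{-1}$. In particular the $\lambda_{\gamma w,i}$ with $(w,i)\in B$ are linearly independent. Those with $i<m^*(\gamma w)$ vanish on $Z$, so Lemma~\ref{exact} gives
\[
\#\{(w,i)\in B:\ i<m^*(\gamma w)\}\le\sum_xm(x)^n .
\]
The compact group $\mathrm{GL}_n(A)$ acts transitively on $S$ and preserves $\sigma$. So for Haar-random $\gamma$, each $\gamma w$ has distribution $\sigma$. The mean of the left side is therefore
\[
\sum_{(w,i)\in B}\sigma\{u\in S:\ m^*(u)>i\}=\int_Sr(m^*(u))\,d\sigma(u).
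\]
Together with \eqref{rank}, this proves \eqref{goal}.

\emph{Step 4: the lower bound.}
Take the usual example $\phi(x)=\min(|x|^{-1},N)$. Then
\[
\|\phi\|_{L^n}^n=1+k(1-q^{-n})\le k+1 .
\]
For every $w\in S$, the tube through the origin gives
\[
\Kd\phi(w)\ge\int_A\min(|a|^{-1},N)\,da=1+k(1-q^{-1})\ge\frac{k+1}{2}.
\]
So the norm of $\Kd$ is at least $\frac12(k+1)^{1-1/n}$.
\end{proof}

\end{document}
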